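# Orienting hypergraphs under explorable stochastic uncertainty: below the 3/2 barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each vertex of a hypergraph has an independent random weight, which can be revealed by paying for a query. The task is to identify a minimum-weight vertex in every hyperedge. Bampis et al. (ESA 2021) gave an algorithm whose expected cost is at most $1.618+\epsilon$ times the expected cost of an optimal query set, and proved a lower bound of $4/3$. They also showed that algorithms which begin by querying a vertex cover non-adaptively cannot beat $3/2$, and left open whether more adaptivity helps.

We give an adaptive algorithm with competitive ratio $(1+\sqrt3)/2<1.367$ for all hypergraphs and all query costs. The same algorithm attains the optimal ratio $4/3$ whenever no vertex is leftmost in one hyperedge and not leftmost in another. This class contains the problem of finding the minimum of a single set with arbitrary costs, where the best known ratio was $3/2$.

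## 1 Introduction

In optimization under explorable uncertainty, an input value is known only to lie in an interval until a query reveals it. An algorithm has to learn enough to solve its problem, and it is compared with the cheapest set of queries that would have sufficed. Against an adversary, a factor of $2$ is often unavoidable for deterministic algorithms. It is natural to ask how much of this loss disappears when the values follow known distributions.

We study this question for the *hypergraph orientation* problem of Bampis, Dürr, Erlebach, de Lima, Megow and Schlöter [1]. The input is a hypergraph $H=(V,E)$. Every vertex $v$ has a query cost $c_v\ge0$ and a hidden weight $w_v$. The weights are independent, and $w_v$ follows a known continuous distribution $d_v$ on an interval $I_v=(\ell_v,r_v)$. Vertices are queried one at a time until a minimum-weight vertex of each hyperedge is known. Finding the minimum of a set and sorting overlapping sets are special cases.

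The bounds in [1] place the best competitive ratio between $4/3$ and $1.618$. All algorithms in that paper are *vertex cover-based*: they query a vertex cover of an auxiliary graph non-adaptively, and afterwards make only forced queries. Such algorithms cannot do better than $3/2$, even on a single hyperedge. Whether a more adaptive algorithm can pass this barrier was left open.

**Our contribution.** We show that it can. Our main result (Section 3) is an algorithm with competitive ratio
$$\frac{1+\sqrt3}{2}\approx1.366$$
for arbitrary hypergraphs and costs, which is within $2.5\%$ of the lower bound. The guarantee holds for each vertex separately: we query it with probability at most $(1+\sqrt3)/2$ times the probability that the optimum does.

In Section 4 we determine the optimal ratio for *two-sided* instances, in which no vertex is leftmost in one hyperedge and not leftmost in another. It is exactly $4/3$. This class contains all single hyperedges, and it contains the two hypergraph instances with which [1] establishes the $3/2$ barrier. For general hypergraphs we do not close the gap between $4/3$ and $1.366$.

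As in [1], the algorithm solves vertex cover subproblems. Apart from these, it can be implemented in polynomial time at a loss of $\epsilon$ in the ratio. For two-sided instances the subproblems are polynomial too.

The algorithm sweeps over the intervals from left to right and builds a *hybrid* realization. Some of its weights are real and the others are simulated. It then queries an optimal set for the hybrid. Whenever the hybrid built so far forces a query to the next vertex, we use the real weight of that vertex. This costs nothing extra, since the vertex belongs to the optimal set for the hybrid anyway. It also keeps the negative correlations inside a hyperedge under control.

We additionally use the real weights of a random set of vertices, chosen by a greedy schedule. If the schedule fails, the failure is witnessed by a single edge of the auxiliary graph. We exclude such an edge by representing the risks of its two endpoints with uniform random variables, which are independent unless the edge lies in a triangle.

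**Related work.** Kahan [9] introduced explorable uncertainty and obtained the tight deterministic ratio $2$ for finding a minimum. Halldórsson and de Lima [7] gave a randomized $3/2$-competitive algorithm for sorting with uniform costs. Chaplick et al. [3] began the study of the stochastic model and obtained ratio $3/2$ for a single hyperedge with arbitrary costs. Besides the general bounds above, [1] proves ratio $4/3$ for bipartite graphs and for a single hyperedge with uniform costs. Later work considers orientation with predictions [6], stochastic set selection [10] and stochastic spanning tree identification [5]. We know of no published improvement on $1.618$ for hypergraph orientation.

Two of our ingredients come from the work of Derakhshan, Durvasula and Haghtalab [4] on stochastic vertex cover with edge queries, a problem since settled in [2]. One is to use an optimal cover of a partly simulated instance. The other is to give each vertex a budget proportional to its probability of being in the optimum. Our use of uniform variables is modeled on Myerson's virtual values [11]. Section 4 uses the standard monotonicity arguments of Harris [8] and Topkis [12].

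## 2 Definitions and preliminary results

**Definitions.** A set of vertices is *feasible* for a realization $w$ if its weights determine a minimum-weight vertex of every hyperedge. Let $\mathrm{OPT}$ be the minimum cost of a feasible set. An algorithm with query cost $\mathrm{ALG}$ is *$\rho$-competitive* if $\mathbb E[\mathrm{ALG}]\le\rho\,\mathbb E[\mathrm{OPT}]$ on every instance. A vertex is *mandatory* if it lies in every feasible set, and $M(w)$ is the set of mandatory vertices.

We assume the preprocessing of [1, Section 2], which makes only mandatory queries. After it, every hyperedge $F$ has a unique leftmost vertex $h$, and every other $v\in F$ satisfies
$$\ell_h<\ell_v<r_h<r_v .$$
We call $h$ the *head* of $F$ and the other vertices its *tails*. The *vertex cover instance* $G$ is the graph on $V$ that joins the head of each hyperedge to all its tails. Neighborhoods $N(\cdot)$ refer to $G$.

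**Lemma 2.1** ([1, Section 2]). *For every realization $w$ the following hold.*

1. *A vertex $v$ is mandatory if and only if $\min_{y\in F\setminus\{v\}}w_y\in I_v$ for some hyperedge $F\ni v$.*
2. *The union of $M(w)$ and a minimum-cost vertex cover of $G-M(w)$ is an optimal query set.*
3. *Once a vertex cover of $G$ has been queried, one can solve the instance efficiently by querying only vertices of $M(w)$.*

**Theorem 2.2** ([1, Section 2]). *No algorithm is better than $4/3$-competitive, and no vertex cover-based algorithm is better than $3/2$-competitive. Both statements hold for a single hyperedge with arbitrary costs.*

A *cover rule* assigns to each realization $w$ a vertex cover $C(w)\supseteq M(w)$ of $G$. By Lemma 2.1, there is a cover rule with $c(C(w))=\mathrm{OPT}$ for every $w$. Given a cover rule, we write
$$s_v=\mathbb P[v\notin C(w)].$$
The values $s_v$ sum to at most $1$ on every clique of $G$.

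**Triggered vertices and hits.** Order the vertices by left endpoint, breaking ties arbitrarily, and denote this order by $\prec$. If $v$ is a tail of $F$, its *guards* in $F$ are the tails of $F$ that precede it. We call $v$ *triggered* if, in some hyperedge of which it is a tail, the head and all guards of $v$ have weight greater than $\ell_v$. This depends only on the weights of vertices preceding $v$.

By Lemma 2.1, a vertex $v$ is mandatory exactly if it is triggered or it is the head of a hyperedge with a tail of weight less than $r_v$. We restate this in terms of neighbors. For $y\in N(v)$, define a set $S_{yv}(w)$ of weights with which $y$ *hits* $v$:

- If $y\succ v$, then $S_{yv}(w)=(\ell_y,r_v)$.
- If $y\prec v$, then $S_{yv}(w)=(\ell_v,r_y)$ provided that, in some hyperedge with head $y$ and tail $v$, all guards of $v$ have weight greater than $\ell_v$. Otherwise $S_{yv}(w)=\emptyset$.

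Then
$$v\in M(w)\iff w_y\in S_{yv}(w)\text{ for some }y\in N(v).\tag{1}$$
Let $\eta_{yv}(w)=d_y(S_{yv}(w))$. For $y\succ v$ this is a constant. For $y\prec v$, both $S_{yv}(w)$ and $\eta_{yv}(w)$ depend only on the weights of vertices strictly between $y$ and $v$, and they are nondecreasing in these weights.

## 3 An adaptive algorithm for orienting hypergraphs

**Theorem 3.1.** *Let $\rho=(1+\sqrt3)/2$. For every instance and every cover rule $C$, there is a randomized algorithm that solves the instance and queries each vertex $v$ with probability at most $\rho\cdot\mathbb P[v\in C(w)]$. In particular, hypergraph orientation with arbitrary query costs admits a $\rho$-competitive algorithm.*

Randomness is only a convenience. For a given instance, some choice of the random bits gives a deterministic strategy of no larger expected cost.

### 3.1 The algorithm

The basic procedure takes a set $D\subseteq V$ as a parameter.

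> **Hybrid$(D)$**
>
> 1. Process the vertices $v$ in the order $\prec$.
>    - If $v\in D$, or $v$ is triggered under the values $w^*$ fixed so far, query $v$ and set $w_v^*=w_v$. We call $v$ *pinned*.
>    - Otherwise draw $w_v^*$ independently from $d_v$. We call $v$ *simulated*.
> 2. Query all vertices of $C(w^*)$.
> 3. Finish with mandatory queries as in Lemma 2.1.

A triggered vertex lies in $M(w^*)\subseteq C(w^*)$. Hence all queries lie in $D\cup C(w^*)\cup M(w)$. A vertex $v\notin D$ therefore remains unqueried with probability at least
$$\sigma_v(D):=\mathbb P[v\notin C(w^*)\cup M(w)].$$

To choose $D$, fix a target ratio $\rho$, put $\beta=\rho-1$, and give each vertex the *quota*
$$b_v=\rho s_v-\beta .$$
We define increasing sets $D_\tau$ for $\tau\in[0,1]$, starting from $D_0=\{v:b_v\le0\}$. As $\tau$ grows, each $v\notin D_\tau$ collects *credit* at rate $\sigma_v(D_\tau)$. It enters the set when its credit reaches $b_v$. The set changes at most $|V|$ times, and this schedule is computed without any queries.

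> **Quota.** Draw $\tau$ uniformly from $[0,1]$ and run Hybrid$(D_\tau)$.

The probability that Quota leaves $v$ unqueried is at least the final credit of $v$. So if $D_1=V$, each vertex is queried with probability at most $1-b_v=\rho(1-s_v)$. It remains to show that $D_1=V$.

For an example, take $\rho=4/3$ and a single edge with head $h$ of cost $1$ and tail $f$ of cost $2$. Suppose that $w_h\in I_f$ with probability $1/2$, and that $w_f\in I_h$ with negligible probability. Both quotas are $1/3$. The head earns at rate $1/2$ and enters at time $2/3$. The tail earns at rate $1/4$ until then and at rate $1/2$ afterwards, so it meets its quota at time $1$.

### 3.2 The probability of saving a query

In this subsection $D$ is fixed. Let $Z_v$ be the indicator of $v\notin C(w^*)$.

**Lemma 3.2.**

1. *The vector $w^*$ has the same distribution as $w$. Given $w^*$, the real weights of the simulated vertices are independent and have their original distributions.*
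2. *We have $v\in M(w^*)$ if and only if $w_y^*\in S_{yv}(w)$ for some $y\in N(v)$.*
3. *If $v\notin D$ and $N(v)\subseteq D$, then $\sigma_v(D)=s_v$.*

*Proof.* Whether $v$ is pinned depends only on earlier coordinates of $w^*$. Given all earlier steps, $(w_v^*,w_v)$ consists either of two equal samples or of two independent samples from $d_v$. This gives the first statement.

For the second, consider a hyperedge with head $y$ and tail $v$, and suppose $w_y^*>\ell_v$. Go through the guards of $v$ in order. As long as the previous guards have $w^*$-weight greater than $\ell_v$, the next guard is triggered and hence pinned. So all guards exceed $\ell_v$ under $w^*$ if and only if they all do under $w$. Thus $w_y^*\in S_{yv}(w^*)$ is equivalent to $w_y^*\in S_{yv}(w)$. For $y\succ v$ this equivalence is trivial, and (1) applies.

If all neighbors of $v$ are pinned, the second statement shows that $v\in M(w)$ if and only if $v\in M(w^*)$. Since $M(w^*)\subseteq C(w^*)$, the third statement follows. ∎

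The second statement is the purpose of pinning. The hybrid and the real input have the same hit sets, so only simulated neighbors can make them disagree about $v$. Define
$$Q_v=\prod_{y\in N(v)\text{ simulated}}\bigl(1-\eta_{yv}(w)\bigr).$$

**Lemma 3.3.** *For $v\notin D$ we have $\sigma_v(D)\ge\mathbb E[Z_vQ_v]$.*

*Proof.* Condition on a value of $w^*$ with $Z_v=1$. By Lemma 3.2, no pinned neighbor hits $v$ under $w$. Let $y_1\prec\dots\prec y_k$ be the simulated neighbors, and put
$$A_i=\mathbf 1[w_{y_i}\notin S_{y_iv}(w)],\qquad B_i=1-\eta_{y_iv}(w).$$
The indicator of $v\notin M(w)$ is $A_1\cdots A_k$. We claim that for every $i$,
$$\mathbb E[B_1\cdots B_{i-1}A_iA_{i+1}\cdots A_k\mid w^*]\ \ge\ \mathbb E[B_1\cdots B_{i-1}B_iA_{i+1}\cdots A_k\mid w^*].$$

Fix all real weights except $w_{y_i}$. This fixes $A_{i+1},\dots,A_k$ and $B_i$, and $B_i$ is the mean of $A_i$. If $y_i\succ v$, then $B_1,\dots,B_{i-1}$ are fixed as well, and equality holds. If $y_i\prec v$, then $A_i$ and $B_1\cdots B_{i-1}$ are both nonincreasing in $w_{y_i}$, so their covariance is nonnegative.

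Applying the claim for $i=1,\dots,k$ proves the lemma. ∎

**Lemma 3.4.** *Let $W$ be a single vertex outside $D$, or a pair of vertices outside $D$ whose common neighbors all lie in $D$. The run of Hybrid$(D)$ can be coupled with independent uniform variables $U_v\in[0,1]$, $v\in W$, so that*
$$Z_vQ_v=2\,\mathbb E[Z_vU_v\mid w,w^*].$$
*Consequently,*
$$\sigma_v(D)\ \ge\ 2\,\mathbb E[Z_vU_v]\ \ge\ s_v^2 .\tag{2}$$

*Proof.* Draw $w$ and the variables $U_v$ independently. We generate the simulated values from them during the sweep. For $v\in W$, let $Q$ be the part of the product $Q_v$ contributed by the vertices processed so far. Call $v$ *unhit* while no simulated neighbor $y$ has received a value in $S_{yv}(w)$.

Suppose the next vertex $y$ is simulated and adjacent to an unhit $v\in W$. By assumption there is only one such $v$. If $U_v>Q\cdot(1-\eta_{yv}(w))$, draw $w_y^*$ from $d_y$ conditioned on $S_{yv}(w)$. Otherwise draw it conditioned on the complement of $S_{yv}(w)$. All other simulated values are drawn independently as usual.

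By induction, the following holds given $w$ and the values drawn so far: the variables $U_v$ are independent, and $U_v$ is uniform on $[0,Q]$ if $v$ is unhit. Hence the first case above has probability $\eta_{yv}(w)$, and $w_y^*$ has conditional distribution $d_y$. The run therefore has the correct distribution.

If $Z_v=1$, then $v$ is unhit at the end by Lemma 3.2. In that case $U_v$ is conditionally uniform on $[0,Q_v]$, which proves the identity. The first inequality in (2) is Lemma 3.3. The second holds because the integral of $U_v$ over an event of probability $s_v$ is at least $s_v^2/2$. ∎

### 3.3 Every vertex meets its quota

The next lemma holds for every target ratio $\rho>1$.

**Lemma 3.5.** *Suppose $D_1\ne V$. Then there are an edge $\{u,v\}$ of $G$ and a time $t\in(0,1]$ such that $u,v\notin D_\tau$ for all $\tau<t$, and*
$$\rho s_v-t\bar\sigma_v\ \ge\ \beta,\tag{3}$$
$$(\beta+t)s_u-t\bar\sigma_u\ >\ \beta.\tag{4}$$
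*Here $\bar\sigma_x$ is the average of $\sigma_x(D_\tau)$ over $\tau\in[0,t)$. Moreover, $ts_u>\beta$.*

*Proof.* Take $u\notin D_1$. Let $t$ be the first time at which $N(u)\subseteq D_t$, or $t=1$ if there is none. From time $t$ on, $u$ earns at rate $s_u$ by Lemma 3.2. Since $b_u\le s_u$ and $u$ misses its quota, we have $t>0$ and
$$t\bar\sigma_u+(1-t)s_u<\rho s_u-\beta .$$
This is (4).

Some neighbor $v$ of $u$ is outside $D_\tau$ for all $\tau<t$. Its credit $t\bar\sigma_v$ at time $t$ is at most $b_v$, which is (3).

Finally, inserting $\bar\sigma_u\ge s_u^2$ into (4) gives $(1-s_u)(ts_u-\beta)>0$. ∎

*Proof of Theorem 3.1.* We have $\beta=(\sqrt3-1)/2$, so $2\rho\beta=1$ and $\rho+\beta=\sqrt3$. Suppose $D_1\neq V$, and take $u,v,t$ from Lemma 3.5.

**Case 1: $u$ and $v$ have a common neighbor $y\notin D_0$.** Then $b_y>0$, that is, $s_y>\beta/\rho$. The three vertices form a triangle, so
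$$s_u+s_v<1-\beta/\rho=2\beta .$$
Since $s_u>\beta/t\ge\beta$, we get $s_v<\beta$. By (2) and (3),
$$\rho s_v-\beta\ \ge\ ts_v^2\ \ge\ \frac{\beta s_v^2}{s_u}\ \ge\ \frac{\beta s_v^2}{2\beta-s_v}.$$
But
$$(\rho s_v-\beta)(2\beta-s_v)-\beta s_v^2=(\beta-s_v)(\sqrt3\,s_v-2\beta),$$
which is negative for $s_v<\beta$. This is a contradiction.

**Case 2: all common neighbors of $u$ and $v$ lie in $D_0$.** Since $t>\beta$, we can set
$$\lambda=\frac{\rho}{2(t-\beta)}>0 .$$
Fix $\tau<t$ and apply Lemma 3.4 to $D_\tau$ and $W=\{u,v\}$. Put
$$X=\rho-2tU_v,\qquad Y=\lambda(\beta+t-2tU_u).$$
The set $C(w^*)$ covers the edge $\{u,v\}$, so $Z_u+Z_v\le1$. Hence
$$\bigl(\rho s_v-t\sigma_v(D_\tau)\bigr)+\lambda\bigl((\beta+t)s_u-t\sigma_u(D_\tau)\bigr)\le\mathbb E[Z_vX+Z_uY]\le\mathbb E\max\{0,X,Y\}.\tag{5}$$

For $\theta\ge0$ define
$$\phi(\theta)=\frac{(\rho-\theta)^+}{2t},\qquad\psi(\theta)=\frac{(\beta+t-\theta/\lambda)^+}{2t}.$$
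Then $\mathbb P[X>\theta]\le\phi(\theta)$ and $\mathbb P[Y>\theta]=\psi(\theta)\le1$. As $X$ and $Y$ are independent, the right side of (5) is at most $\int_0^\infty(\psi+\phi-\phi\psi)\,d\theta$. The three integrals satisfy
$$\int\psi=\lambda\beta+\frac{\lambda(t-\beta)^2}{4t},\qquad\int\phi=\frac{\rho^2}{4t},\qquad\int\phi\psi\ge\frac{\rho^2(\beta+t)}{8t^2}-\frac{\rho^3}{24\lambda t^2}.$$
For the last one, integrate over $[0,\rho]$ and drop the positive part in $\psi$. Substituting the value of $\lambda$ gives
$$\mathbb E\max\{0,X,Y\}\ \le\ \lambda\beta+\Bigl(1-\frac\beta t\Bigr)\Bigl(\frac\rho8+\frac{5\rho^2}{24\beta}\cdot\frac\beta t\Bigr)\ \le\ \lambda\beta+\frac{(3\beta+5\rho)^2}{480\beta}.$$
The second step uses $(1-z)(a+bz)\le(a+b)^2/(4b)$ for $b>0$. Now
$$(3\beta+5\rho)^2=49+8\sqrt3<63<480-240\sqrt3=480\beta^2 .$$
So the left side of (5) is less than $(1+\lambda)\beta$ for every $\tau<t$. By (3) and (4), its average over $\tau$ exceeds $(1+\lambda)\beta$, a contradiction.

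Thus $D_1=V$, and Quota has the claimed guarantee. ∎

The probabilities used by the schedule can be estimated by sampling. We prove the following in Appendix B, using the input model of [1].

**Theorem 3.6.** *Let $\epsilon,\delta\in(0,1)$, and suppose we have a deterministic polynomial-time $\alpha$-approximation for weighted vertex cover on induced subgraphs of $G$. With probability at least $1-\delta$, a randomized precomputation yields a polynomial-time algorithm with competitive ratio $\alpha\bigl(\frac{1+\sqrt3}{2}+\epsilon\bigr)$. The precomputation takes time polynomial in the input size, $1/\epsilon$ and $\log(1/\delta)$.*

One can take $\alpha=1$ if $G$ is bipartite or if there are $O(\log|V|)$ hyperedges [1].

## 4 A best possible algorithm for two-sided instances

A preprocessed instance is *two-sided* if no vertex is both a head and a tail. Then $G$ is bipartite, with the heads on one side and the tails on the other. The hyperedges may have any size and may share heads and tails.

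**Theorem 4.1.** *On two-sided instances with arbitrary query costs, Quota with $\rho=4/3$ and a suitable optimal cover rule is $4/3$-competitive. No algorithm has a smaller ratio. Ratio $4/3+\epsilon$ can be attained in polynomial time, in the sense of Theorem 3.6.*

The lower bound is Theorem 2.2. For the upper bound we use the cover rule of the following lemma, proved in Appendix A.

**Lemma 4.2.** *A two-sided instance has a polynomial-time computable optimal cover rule such that, for every tail $f$, the indicator of $f\notin C(w)$ is nonincreasing in $w$.*

For this rule we can sharpen (2). Fix an edge of $G$ with head $h$ and tail $f$, and put
$$p=\mathbb P[f\in M(w)],\qquad q=1-p,$$
$$s'=\mathbb P[h\notin C(w),\,f\in M(w)],\qquad s''=\mathbb P[h\notin C(w),\,f\notin M(w)].$$
Then $s_h=s'+s''$ and $s_f\le q-s''$. If $p=0$, quotients of the form $0/p$ below are read as $0$.

**Lemma 4.3.** *If $h,f\notin D$, then*
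$$\sigma_f(D)\ge qs_f\qquad\text{and}\qquad\sigma_h(D)\ge\frac{s'^2}{p}+s_hs''.$$

*Proof.* The indicators of $f\notin C(w^*)$ and of $f\notin M(w)$ are nonincreasing functions of $w^*$ and of $w$, respectively. Let $\Phi_j$ and $\Psi_j$ be their conditional expectations given the first $j$ coordinates of both vectors. Then $\Phi_j$ is a nonincreasing function of the first $j$ coordinates of $w^*$, and $\Psi_j$ is one of the first $j$ coordinates of $w$.

At step $j$, the two new coordinates are either independent or equal. In both cases the conditional covariance of $\Phi_j$ and $\Psi_j$ is nonnegative. So $\mathbb E[\Phi_j\Psi_j]$ is nondecreasing in $j$. It starts at $s_fq$ and ends at $\sigma_f(D)$, which gives the first bound.

For the second bound, apply Lemma 3.4 with $W=\{h\}$. The construction uses $U_h$ only to draw values of tails, and heads are never triggered. So $U_h$ is independent of $w$ and the head coordinates of $w^*$, taken together. By Lemma 3.2, these determine the event $\mathcal M=\{f\in M(w^*)\}$. Thus $U_h$ is uniform given $\mathcal M$, and
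$$\mathbb E[Z_hQ_h\mathbf 1_{\mathcal M}]=2\,\mathbb E[Z_hU_h\mathbf 1_{\mathcal M}]\ge s'^2/p .$$
Outside $\mathcal M$ we use
$$Q_h\ge\prod_{y\in N(h)}(1-\eta_{yh})=\mathbb P[h\notin M(w)]\ge s_h ,$$
so this part contributes at least $s_hs''$. Lemma 3.3 completes the proof. ∎

*Proof of Theorem 4.1.* Let $\rho=4/3$ and $\beta=1/3$. Suppose $D_1\ne V$, and take $u,v,t$ from Lemma 3.5. As $v\notin D_0$, we have $s_v>1/4$. Hence $s_u<3/4$ and $t>4/9$. Put
$$\gamma=\frac{2}{3t}\in\Bigl[\frac23,\frac32\Bigr).$$
Multiply (3) by $1/t$ and (4) by $2\gamma/t$, and add. This shows that for some $D=D_\tau$ with $\tau<t$,
$$\Delta:=\sigma_v(D)-2\gamma s_v+2\gamma\sigma_u(D)-(\gamma^2+2\gamma)s_u+\gamma^2+\frac\gamma2<0 .$$
We show that $\Delta\ge0$ for both orientations of the edge.

**Case 1: $u=f$ is the tail and $v=h$ is the head.** By Lemma 4.3 and $s_f\le q-s''$,
$$\Delta\ge\frac{s'^2}{p}+s_hs''-2\gamma s_h-(\gamma^2+2\gamma p)(q-s'')+\gamma^2+\frac\gamma2 .$$
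With $k=s'-\gamma p$ and $e=\gamma(2-\gamma-3p)$, the right side equals
$$\frac{k^2}{p}+2\gamma\Bigl(p-\frac12\Bigr)^2-s''(e-k-s'').$$
The subtracted term is at most $\frac14(e^++|k|)^2\le\frac13(e^+)^2+k^2$, and $k^2\le k^2/p$. It remains to bound $\frac13(e^+)^2$.

If $e>0$, then $0<2-\gamma-3p\le(2-\gamma)(1-2p)$, because $\gamma\ge1/2$. Also $\gamma(2-\gamma)^2\le32/27$. Therefore
$$\frac{e^2}{3}\le\frac43\cdot\frac{32}{27}\,\gamma\Bigl(p-\frac12\Bigr)^2\le2\gamma\Bigl(p-\frac12\Bigr)^2 ,$$
and $\Delta\ge0$.

**Case 2: $u=h$ is the head and $v=f$ is the tail.** Since $2\gamma>q$, Lemma 4.3 and $s_f\le q-s''$ give
$$\Delta\ge-(2\gamma-q)(q-s'')+2\gamma\Bigl(\frac{s'^2}{p}+s_hs''\Bigr)-(\gamma^2+2\gamma)s_h+\gamma^2+\frac\gamma2 .$$
Write $s'=p(\frac12+\xi)$, $s''=\frac q2+\zeta$ and $k=q-\gamma$. The right side becomes
$$\frac{k^2}{2}+\gamma p\,\xi k-(1-\gamma)\zeta k+2\gamma(p\xi^2+p\xi\zeta+\zeta^2).$$
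We have $2(p\xi^2+p\xi\zeta+\zeta^2)\ge p\xi^2+\zeta^2$, as the difference is $p(\xi+\zeta)^2+q\zeta^2$. Minimizing over $\xi$ and $\zeta$ separately yields
$$\Delta\ge\frac{k^2}{4}\Bigl(2-\gamma p-\frac{(1-\gamma)^2}{\gamma}\Bigr)\ge0 ,$$
because $\gamma p\le3/2$ and $(1-\gamma)^2/\gamma\le1/6$ in our range of $\gamma$.

Both cases contradict $\Delta<0$, so $D_1=V$. The running time is treated in Appendix B. ∎

## 5 Conclusion

Adaptivity takes stochastic hypergraph orientation well below the $3/2$ barrier for vertex cover-based algorithms. The optimal ratio is $4/3$ for two-sided instances, and it lies between $4/3$ and $(1+\sqrt3)/2$ in general.

It remains open whether $4/3$ is attainable for all hypergraphs, and whether Quota attains it. Our general analysis loses in two places. Triangles are handled with the one-vertex bound (2) alone. In addition, inequality (5) allows the cover to depend on the variables $U_u$ and $U_v$ more freely than it really can. It would also be interesting to improve the dependence on $\alpha$ in Theorem 3.6, since the bound of [1] is better when $\alpha$ is far from $1$.

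## A Proof of Lemma 4.2

Let $A$ be the set of heads. If exactly the heads in $J\subseteq A\setminus M(w)$ stay unqueried, the cheapest feasible set is $(A\setminus J)\cup N(J)\cup M(w)$. Up to a term that does not depend on $J$, its cost is
$$g_w(J)=c\bigl(N(J)\setminus M(w)\bigr)-c(J).$$
Let $J(w)$ be an inclusion-minimal minimizer of $g_w$ over subsets of $A\setminus M(w)$. It can be found by a minimum cut computation. Let $C(w)$ be the corresponding feasible set.

Suppose $w\le w'$ coordinatewise. Passing from $w$ to $w'$ can only remove mandatory heads and add mandatory tails. Put $J=J(w)$ and $J'=J(w')$. Then $J\cup J'$ is admissible for $w'$, and $J\cap J'$ is admissible for $w$. We obtain
$$
\begin{aligned}
0&\le g_{w'}(J\cup J')-g_{w'}(J')\\
&=c\bigl((N(J)\setminus N(J'))\setminus M(w')\bigr)-c(J\setminus J')\\
&\le c\bigl((N(J)\setminus N(J\cap J'))\setminus M(w)\bigr)-c(J\setminus J')\\
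&=g_w(J)-g_w(J\cap J').
\end{aligned}
$$
So $J\cap J'$ also minimizes $g_w$, and minimality gives $J\subseteq J'$. Hence every tail in $C(w)$ also lies in $C(w')$. ∎

## B Running time

We prove Theorem 3.6 and the last statement of Theorem 4.1.

As in [1], the input gives the probability that each weight lies between each two consecutive interval endpoints. This suffices to simulate Hybrid, since $M(w)$ and all triggers depend only on these ranges.

For Theorem 3.6, let $C(w)$ be $M(w)$ together with the $\alpha$-approximate cover of $G-M(w)$. Then $c(C(w))\le\alpha\,\mathrm{OPT}$. For Theorem 4.1, use the rule of Lemma 4.2.

Put $\kappa=\epsilon/24$. Estimate each $s_v$ to within $\kappa$, and do the same for each $\sigma_v(D)$ whenever the schedule reaches a new set $D$. There are at most $|V|+1$ such sets. By Hoeffding's inequality, $O(\kappa^{-2}\log(|V|/\delta))$ fresh simulations per estimate make all estimates accurate with probability at least $1-\delta$. Assume that they are.

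Run the schedule with the estimated rates and the quotas $\tilde b_v=\rho\tilde s_v-\beta-3\kappa$, where $\tilde s_v$ is the estimate of $s_v$. These satisfy $b_v-5\kappa\le\tilde b_v\le b_v-\kappa$.

We make one exception. A vertex outside $D_0$ whose neighbors all lie in $D_0$ never enters the set. By Lemma 3.2, such a vertex is queried with probability at most $1-s_v$. It is not adjacent to any vertex outside $D_0$, so it plays no role in the arguments about the other vertices.

Every other vertex has true credit less than $b_v$ for as long as it is outside $D_\tau$. Apart from monotonicity of the sets, this is the only property of the schedule used in Lemma 3.5 and in the two contradiction arguments. So all these vertices enter by time $1$, each with true credit at least $b_v-6\kappa$. Each is therefore queried with probability at most $\rho(1-s_v)+6\kappa$.

Finally, each of these vertices satisfies $1-s_v\ge1/4$. If $v\in D_0$, this follows from $b_v\le5\kappa$. Otherwise $v$ has a neighbor $y\notin D_0$, and $1-s_v\ge s_y>\beta/\rho\ge1/4$. Every vertex is thus queried with probability at most $(\rho+\epsilon)(1-s_v)$, and multiplying by $c_v$ and summing proves both statements. ∎
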